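\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CI}{\mathcal{C}^{\infty}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the diffractive theorem for an AdS model]
{A short proof of the diffractive theorem for a model problem on an
asymptotically anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
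In this paper we give a short proof of Pham's theorem on the anti-de Sitter
version of Friedlander's diffractive model: the singularities produced by a
point source on the boundary neither travel along the boundary nor enter the
shadow. The original proof uses a semiclassical parametrix on a blown-up space
and the gluing of resolvent estimates. We replace these by a pointwise
comparison, at complex frequencies, between the Fourier--Laplace transform of
the solution and Friedlander's quotient of Airy functions. The comparison follows
from a Volterra equation and the maximum principle. A shift of contour then
gives regularity near the boundary, and H\"ormander's interior theorem gives the
wavefront set. The proof covers every $\lambda<n^2/4$, and shows that the
wavefront set inclusion is an equality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the $\CI$ singularities of a wave emitted from one point of
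the boundary of an asymptotically anti-de Sitter (AdS) space, in a model where
some rays leave the boundary tangentially. Away from a boundary, singularities
follow null bicharacteristics, by H\"ormander's theorem. When a ray grazes a
smooth strictly convex obstacle, its singularity stays on the ray and does not
creep into the shadow. Friedlander \cite{Fr} proved this for a model operator
(see also \cite{FM}), and Melrose \cite{Me} and Taylor \cite{Ta} proved it in
general.

On asymptotically AdS spaces, Vasy \cite{Va} proved propagation along generalized
broken bicharacteristics. Gannot--Wrochna \cite{GW} and Dappiaggi--Marta
\cite{DM} extended this to other boundary conditions. These theorems allow a
tangent ray to stick to the boundary, so they do not decide whether the shadow
contains singularities. Pham \cite{Ph} showed that it does not in the following
model.

Let $X=[0,\infty)_x\times\RR^n_y$, $n\geq2$, and write $y=(y',t)$ with $t=y_n$.
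The metric is $x^{-2}\big(-dx^2+(1+x)^{-1}dt^2-|dy'|^2\big)$. Up to a first order
term, its Klein--Gordon operator is
\[
P=x^2\partial_x^2-(n-1)x\partial_x-(1+x)x^2\partial_t^2+x^2\Delta_{y'}+\lambda .
\]
We assume the Breitenlohner--Freedman bound $\lambda<n^2/4$, and put
$\nu=\sqrt{n^2/4-\lambda}$ and $s_\pm=n/2\pm\nu$. The problem of \cite{Ph} is
\begin{equation}\label{problem}
\begin{cases}
PU=0\ \text{ in } x>0,\qquad \supp U\subset\{t\geq0\},\\
U=x^{s_-}\delta(y)+x^{s_-+1}g+h,
\end{cases}
\end{equation}
where $g\in\CI(\RR_x;\mathcal D'_y)$ is supported in $\{t=0\}$ and
$h\in H^{1,-k}_{0,b,\loc}$ for some $k$. These spaces are recalled in Section
\ref{statement}. Existence and uniqueness are proved below, in Lemmas
\ref{existence} and \ref{uniqueness}.

After a Fourier transform in $y$, \eqref{problem} becomes a family of ODEs with a
regular singular point and a turning point, which merge at glancing. In
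\cite{Ph}, the full asymptotics of this family are obtained from a parametrix on
an iterated blow-up, the Vasy--Zworski resolvent estimate and Datchev--Vasy
gluing. The inverse transform is then analyzed in ten regions. We know of no
other proof.

Our approach needs only an upper bound for the transform, but at complex
frequencies. Let $p$ be the Laplace variable dual to $t$. We show that the
transform is holomorphic in a region $\Rea p\geq 1-\epsilon(1+|\Img p|)^{1/3}$,
where for $x\leq1$ it is bounded by a polynomial times
$\exp(C\sqrt x\,|\Rea p|)$. Moving the contour to the edge of this region shows
that $U$ is regular for $x<1$ and $t>2C\sqrt x$. A singular ray, followed into
the past, can then end only at the source. No expansions and no estimates of
frequency derivatives are required.

The tools are classical. The scaling and the Airy quotient are Friedlander's
\cite{Fr}. The Volterra argument is the standard one of Liouville--Green theory
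\cite[Ch.~6]{Ol}. Rotating the normal variable into the complex plane, in order
to exclude poles from a cubic region, is the method of Harg\'e--Lebeau \cite{HL}
and Sj\"ostrand--Zworski \cite{SZ} for convex obstacles. For the link between
such regions and regularity in time see Bardos--Lebeau--Rauch \cite{BLR}. The
contour shift is that of the Paley--Wiener theorem for singular supports
\cite[Thm.~7.3.8]{Ho}. Our contribution is the uniform comparison in Lemma
\ref{comparison}, and the observation that it suffices. No result of \cite{Ph},
and no theorem on propagation at a boundary, is used.

To state the results, let $\theta=(\theta',\theta_n)$ be dual to $y$, and put
\[
Z=(1+x)|\theta_n|^{2/3}-|\theta'|^2|\theta_n|^{-4/3},\qquad Z_0=Z|_{x=0},\qquad
\phi=\tfrac23\big(Z^{3/2}-Z_0^{3/2}\big)\sgn\theta_n .
\]
At $|\theta'|=|\theta_n|$, the first derivatives of $\phi$ are defined by
continuity.

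\begin{theorem}[Wavefront set]\label{main}
Let $U$ solve \eqref{problem}. Over $x>0$ we have $\WF(U)=\Sigma$, where
\[
\Sigma=\big\{(x,y,\xi,\theta):\ x>0,\ \xi=-\partial_x\phi,\ y=d_\theta\phi,\
|\theta_n|\geq|\theta'|,\ \theta\neq0\big\}.
\]
\end{theorem}

The inclusion $\WF(U)\subset\Sigma$ is \cite[Thm.~1.1]{Ph}. The condition on
$\theta$ is printed there as $|\theta_n|\geq|\theta'|>0$, which omits the normal
ray $\theta'=0$. The reverse inclusion shows that this ray is singular, so the
condition has to be read as above. The next three statements contain the other
main results of \cite{Ph}.

\begin{theorem}[Regularity at the boundary]\label{boundary}
There is $C_1>0$ such that $U\in x^{s_+}\CI$ on
$\{0\leq x<1,\ t>C_1\sqrt x\}$. Moreover $U=0$ on $\{t<|(x,y')|\}$. In
particular, $U\in x^{s_+}\CI$ near every boundary point other than the origin.
\end{theorem}

\begin{corollary}[Conormality]\label{conormal}
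On the sets in Theorem \ref{boundary}, $U\in H^{1,\infty}_{0,b,\loc}$.
\end{corollary}

\begin{corollary}[The shadow]\label{shadow}
Let $\pi$ be the projection to $X$. Then $x^{-s_+}U$ is smooth, up to the
boundary, outside $\pi(\Sigma)\cup\{0\}$. In particular it is smooth for
$t>2x^{1/2}+\frac23x^{3/2}$.
\end{corollary}

The paper has three parts.
\begin{enumerate}
\item Sections \ref{airy}--\ref{wellposed} collect standard material on the Airy
function, the rays and the boundary value problem.
\item Sections \ref{ode} and \ref{construction} prove the comparison with the
Airy function and construct the exact solution.
\item Section \ref{singularities} shifts the contour, and Section \ref{proofs}
deduces the main results.
\end{enumerate}

\begin{remark}[Scope]
We do not recover the parametrix of \cite{Ph}, or its polyhomogeneous description
of the transform. Our argument uses translation invariance in $y$ and the exact
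form of the coefficient $1+x$. It does not address general asymptotically AdS
metrics.
\end{remark}

\noindent\textbf{Notation.} We write $\jb z=1+|z|$, $\eta=\theta'$ and
$a_-=\max(0,-a)$. Complex powers are taken with $\arg\in(-\pi,\pi]$. The letters
$C,c$ denote positive constants, and $A\asymp A'$ means $cA'\leq A\leq CA'$.

\section{Friedlander's model and the Airy function}\label{airy}

For $\nu=\frac12$, the distribution $x^{-s_-}U$ solves Friedlander's equation
$(1+x)\partial_t^2V=\Delta_{x,y'}V$. Its Fourier--Laplace transform is
$\Ai(\zeta+r)/\Ai(\zeta)$, where
\begin{equation}\label{scaling}
r=p^{2/3}x,\qquad \zeta=p^{2/3}+|\eta|^2p^{-4/3}.
\end{equation}
We shall compare the transform for general $\nu$ with this quotient. Let
\[
D=\{|\arg z|<5\pi/6\}\cup\{|z|<1\}.
\]
The zeros of $\Ai$ lie in $(-\infty,-2)$, and the asymptotic expansions of $\Ai$
and $\Ai'$ \cite[Ch.~11]{Ol} give
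\begin{equation}\label{Phi}
\Phi(z):=-\Ai'(z)/\Ai(z)=z^{1/2}+O(\jb z^{-1}),\qquad z\in D.
\end{equation}
If $z\in D$ and $s\geq0$, then $z+s\in D$ and $\jb{z+s}\geq\frac12\jb z$. By
\eqref{Phi}, $\Rea\Phi(z)\geq c\jb z^{1/2}$ outside a bounded subset of $D$, on
which $\Phi$ is bounded. Integrating along a horizontal line, we get
\begin{equation}\label{horizontal}
|\Ai(z+s)/\Ai(z)|\leq C\exp\big(-cs\jb z^{1/2}\big),\qquad z\in D,\ s\geq0.
\end{equation}

\section{The model problem and the geometry of its rays}\label{statement}

\subsection{Function spaces and conjugation}
Following \cite{Va}, $u\in H^1_0$ means that $u$, $x\partial_xu$ and
$x\partial_yu$ lie in $L^2(x^{-n-1}dx\,dy)$. The space $H^{1,\infty}_{0,b}$
consists of those $u$ for which every $(x\partial_x)^i\partial_y^\beta u$ lies in
$H^1_0$. For an integer $k\geq0$, the elements of $H^{1,-k}_{0,b}$ are the sums
$\sum_{i+|\beta|\leq k}(x\partial_x)^i\partial_y^\beta u_{i\beta}$ with
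$u_{i\beta}\in H^1_0$. The subscript $\loc$ refers to compact subsets of $X$.
Real orders are allowed in \cite{Ph}; since the spaces are nested, this gives the
same problem \eqref{problem}.

With $U=x^{s_-}V$, the equation $PU=0$ becomes
\begin{equation}\label{BQ}
BV=QV,\qquad B=\partial_x^2+\frac{1-2\nu}{x}\,\partial_x,\qquad
Q=(1+x)\partial_t^2-\Delta_{y'}.
\end{equation}

\subsection{The bicharacteristics}
Write $\Sigma_\theta$ for the curve in $\Sigma$ with a given $\theta$, and put
$\omega=\theta'/\theta_n$. Since
$\phi=\sgn\theta_n\int_0^x\big((1+s)\theta_n^2-|\theta'|^2\big)^{1/2}ds$, this
curve is
\begin{equation}\label{rays}
\xi=-\theta_n\sqrt{1+x-|\omega|^2},\qquad
(y',t)=\int_0^x\frac{(-\omega,\,1+s)}{\sqrt{1+s-|\omega|^2}}\,ds,\qquad x>0.
\end{equation}

\begin{lemma}\label{geometry}
Each $\Sigma_\theta$ is a null bicharacteristic of $P$. Every other maximal null
bicharacteristic over $x>0$, followed into the past, either enters $\{t<0\}$ or
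tends to a boundary point other than the origin.
\end{lemma}

\begin{proof}
Up to a nonzero factor, the principal symbol is
$\xi^2+|\theta'|^2-(1+x)\theta_n^2$. On a null bicharacteristic, $\theta$ is
constant and $\theta_n\neq0$. Put $\mu=-\xi/\theta_n$ and divide the Hamilton
field by $-2\theta_n$. Then
\[
\dot x=\mu,\qquad\dot\mu=\tfrac12,\qquad\dot y'=-\omega,\qquad\dot t=1+x,
\qquad\mu^2=1+x-|\omega|^2.
\]
The solutions are polynomials in the parameter, and $\dot t\geq1$ while $x>0$. So
in the past either $t\to-\infty$ or the curve reaches $x=0$. A curve leaving
$x=0$ starts with $\mu\geq0$ and $|\omega|\leq1$, and has $\mu>0$ afterwards.
Using $x$ as parameter, we see that the curves leaving the origin are exactly
those in \eqref{rays}.
\end{proof}

\section{Results on boundary behavior and uniqueness}\label{wellposed}

The lemmas of this section are elementary versions, for our model, of results in
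\cite{Va}. We first note a fact about $B$. Let $f$ be continuous on $[0,a]$, with
values in a Banach space. Suppose $f(0)=0$ and $Bf$ is continuous on $(0,a]$. For
$\gamma>0$, $\gamma\neq2\nu$,
\begin{equation}\label{gain}
x^2Bf=O(x^\gamma)\quad\Longrightarrow\quad f,\ xf'=O(x^{\min(\gamma,2\nu)}).
\end{equation}
Indeed, $(x^{1-2\nu}f')'=O(x^{\gamma-2\nu-1})$. Integrate this from $a$ to $x$,
and then integrate $f'$ from $0$ to $x$.

Let $\mathcal O$ be a relatively open subset of $X$. We call a solution of
\eqref{BQ} \emph{regular} on $\mathcal O$ if it and all its $y$-derivatives are
continuous on $\mathcal O$. By the equation, it is then smooth where $x>0$.

\begin{lemma}\label{fuchs}
A regular solution $V$ on $\mathcal O$ which vanishes at $x=0$ lies in
$x^{2\nu}\CI(\mathcal O)$.
\end{lemma}

\begin{proof}
Work in a compact box at the boundary. If all $\partial_y^\beta V$ are
$O(x^\gamma)$ with $\gamma\geq0$, then \eqref{BQ} and \eqref{gain} show that they
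are all $O(x^{\min(\gamma+1,2\nu)})$. Starting from $\gamma=0$, we find that
$W=x^{-2\nu}V$ and its $y$-derivatives are bounded. The equation for $W$ is
\begin{equation}\label{W}
\partial_x(x^{1+2\nu}\partial_xW)=x^{1+2\nu}QW,
\end{equation}
so
\[
\partial_xW=A(y)\,x^{-1-2\nu}+x\int_0^1\sigma^{1+2\nu}(QW)(\sigma x,y)\,d\sigma .
\]
Since $W$ is bounded, $A=0$. By induction on the number of $x$-derivatives, this
formula shows that all derivatives of $W$ are bounded.
\end{proof}

Let $J=\{t\geq|(x,y')|\}$.

\begin{lemma}\label{speed}
Let $V$ be a regular solution on $X$ which vanishes for $t\ll0$, with boundary
value $\psi\in\CI_c(\RR^n)$. Then $\supp V\subset(\{0\}\times\supp\psi)+J$.
\end{lemma}

\begin{proof}
Let $q\in X$ lie outside this set. The backward cone $(q-J)\cap X$ misses
$\{0\}\times\supp\psi$, so $W=x^{-2\nu}V$ is smooth on it by Lemma \ref{fuchs}.
With $\nabla=\nabla_{x,y'}$, \eqref{W} gives
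\[
\partial_t\Big[x^{1+2\nu}\big((1+x)|W_t|^2+|\nabla W|^2\big)\Big]
=2\,\nabla\cdot\Rea\big(x^{1+2\nu}\,\overline{W_t}\,\nabla W\big).
\]
There is no flux through $x=0$, and
$2|W_t||\nabla W|\leq(1+x)|W_t|^2+|\nabla W|^2$. Hence the energy in the time
slices of the cone is nonincreasing. It vanishes for $t\ll0$, so $V(q)=0$.
\end{proof}

\begin{lemma}\label{uniqueness}
Problem \eqref{problem} has at most one solution, and any solution is supported
in $J$.
\end{lemma}

\begin{proof}
Let $U$ be a solution, let $\psi\in\CI_c(\RR^n)$, and let $*$ denote convolution
in $y$. We claim that $x^{-s_-}U*\psi$ is a regular solution on $X$ with boundary
value $\psi$. Both assertions then follow from Lemma \ref{speed}, applied to
these functions and to their differences, on letting $\psi\to\delta$.

Put $\ell=\log x$ and
\[
E=x^{-s_-}U*\psi-\psi=x\,g*\psi+x^{-s_-}h*\psi .
\]
Locally on $X$, $x^{-s_-}h$ is a finite sum of derivatives in $(\ell,y)$, of
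order at most $k$, of functions in $x^\nu L^2(d\ell\,dy)$. So the following holds
for $i=-k$:
\begin{quote}
$(S_i)$ For every $j$ and every ball $O\subset\RR^n$, the norm of $E$ in
$H^i\big((\ell_0-1,\ell_0);H^j(O)\big)$ is finite for all $\ell_0$, and tends to
$0$ as $\ell_0\to-\infty$.
\end{quote}
The equation reads $\partial_\ell^2E=2\nu\partial_\ell E+e^{2\ell}Q(E+\psi)$. On a
unit interval we have
$\|E\|_{H^{i+1}}\leq C(\|E\|_{H^i}+\|\partial_\ell^2E\|_{H^{i-1}})$. Thus $(S_i)$
implies $(S_{i+1})$. The claim follows from $(S_1)$ and Sobolev embedding.
\end{proof}

\section{Reduction to an ODE and comparison with the Airy function}\label{ode}

The function $e^{pt+iy'\cdot\eta}K(x)$ solves \eqref{BQ} if and only if
\begin{equation}\label{Keq}
BK=\big((1+x)p^2+|\eta|^2\big)K .
\end{equation}
In the variables \eqref{scaling}, this is
\begin{equation}\label{Feq}
\partial_r^2F+\frac{1-2\nu}{r}\,\partial_rF=(\zeta+r)F .
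\end{equation}
The next lemma is the main step of the proof.

\begin{lemma}\label{comparison}
There are $\delta_0\in(0,1)$ and $R\geq1$ with the following property. Let
\[
D_0=\{|\arg\zeta|<5\pi/6\}\cup\{|\zeta|<\delta_0\},\qquad
\rho=|r|\jb\zeta^{1/2}.
\]
Then \eqref{Feq} has a solution $F(r,\zeta)$, holomorphic on
$\{\Rea r>0\}\times D_0$, such that $F\to1$ as $r\to0$ and, uniformly,
\begin{align}
|F|&\leq C&&\text{if }\rho\leq R,\label{near}\\
|F|&\asymp\rho^{\nu-1/2}\,\bigg|\frac{\Ai(\zeta+r)}{\Ai(\zeta)}\bigg|
&&\text{if }\rho\geq R\text{ and }\zeta+r\in D.\label{far}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: the decaying solution.} Let $\Rea r>0$ and $z=\zeta+r\in D$. The
function
\[
w=r^{\nu-1/2}\Ai(z)\,m(r,\zeta)
\]
solves \eqref{Feq} if
$\partial_r(\Ai(z)^2\partial_rm)=(\nu^2-\frac14)r^{-2}\Ai(z)^2m$. This in turn
follows from the Volterra equation
\[
m(r)=1+(\nu^2-\tfrac14)\int_0^\infty G(z,s)\frac{m(r+s)}{(r+s)^2}\,ds,\qquad
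G(z,s)=\int_0^s\frac{\Ai(z+s)^2}{\Ai(z+\sigma)^2}\,d\sigma ,
\]
whose derivative is
\[
\partial_rm(r)=-(\nu^2-\tfrac14)\int_0^\infty
\frac{\Ai(z+s)^2}{\Ai(z)^2}\,\frac{m(r+s)}{(r+s)^2}\,ds .
\]
By \eqref{horizontal}, $|G(z+\sigma,s)|\leq C\jb z^{-1/2}$ for all
$\sigma,s\geq0$. Also $\int_0^\infty|r+s|^{-2}ds\leq2/|r|$. With
$\tilde\rho=|r|\jb z^{1/2}$, the $j$-th term of the iteration series is therefore
at most $(C/\tilde\rho)^j/j!$. The series converges to a holomorphic solution
with
\[
|m-1|\leq e^{C/\tilde\rho}-1,\qquad|r\partial_rm|\leq Ce^{C/\tilde\rho}.
\]
Since $|r|\leq\tilde\rho$ and $\jb\zeta\leq\jb z+|r|$, we have
$\rho^2\leq\tilde\rho^2+\tilde\rho^3$. So we can fix $R\geq1$ such that
\begin{equation}\label{m}
|m-1|\leq\tfrac12,\qquad|r\partial_rm|\leq C\qquad\text{if }\rho\geq R,\ z\in D.
\end{equation}
For each $\zeta$, the set of $r$ considered so far is connected and contains
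$\{\Rea r>|\zeta|\}$. As \eqref{Feq} is linear, $w$ continues holomorphically to
$\{\Rea r>0\}\times\CC$.

\textbf{Step 2: an upper bound near $r=0$.} For $\zeta\in D$ put
\[
r_0=R\jb\zeta^{-1/2},\qquad\Lambda=r_0^{\nu-1/2}|\Ai(\zeta)|.
\]
By \eqref{Phi}, $r_0|\Phi|\leq C$ at the points of $D$ within distance $r_0$ of
$\zeta$. With \eqref{m}, this gives
\begin{equation}\label{circle}
|w|\asymp\Lambda,\qquad|r\partial_rw|\leq C\Lambda\qquad
\text{if }|r|=r_0\text{ and }[\zeta,\zeta+r]\subset D.
\end{equation}
This applies in particular at $r=r_0$.

In the variable $s=r/r_0$, equation \eqref{Feq} is
$f''+(1-2\nu)s^{-1}f'=(a_0+a_1s)f$, where $a_0=r_0^2\zeta$ and $a_1=r_0^3$ are
bounded by $R^3$. Frobenius' method \cite[Ch.~5]{Ol} gives the solutions
\[
f_+=s^{2\nu}e_+,\qquad f_-=e_-+A\,f_+\log s .
\]
Here $e_\pm$ are entire in $(s,a_0,a_1)$ and equal $1$ at $s=0$, and $A$ is a
polynomial in $(a_0,a_1)$, which is zero unless $2\nu$ is an integer. The
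Wronskian is $f_-f_+'-f_-'f_+=2\nu s^{2\nu-1}$. Expand $w$ in this basis, using
its Cauchy data at $s=1$. We find that $w$ has a limit $w_0(\zeta)$ as $r\to0$,
and that
\begin{equation}\label{upper}
|w|\leq C\Lambda\qquad\text{for }|r|\leq r_0,\ \Rea r>0 .
\end{equation}
The same expansion without rescaling, that is with $(a_0,a_1)=(\zeta,1)$, shows
that $w_0$ is holomorphic.

\textbf{Step 3: a lower bound at $r=0$.} Suppose $|\arg\zeta|<5\pi/6$ and put
$\alpha=-\frac15\arg\zeta$. We also allow $\zeta=0$, with $\alpha=0$. The
function $f(s)=w(se^{i\alpha},\zeta)$, $s>0$, satisfies
\[
f''+\frac{1-2\nu}{s}f'=e^{2i\alpha}z\,f,\qquad
e^{2i\alpha}z=e^{2i\alpha}\zeta+e^{3i\alpha}s=|\zeta|e^{-3i\alpha}+se^{3i\alpha}.
\]
Since $|3\alpha|<\pi/2$, we have $\Rea(e^{2i\alpha}z)>0$. In particular
$|\arg z|<\pi/2+2|\alpha|<5\pi/6$, so $z$ stays in $D$. By \eqref{m} and the
exponential decay of $\Ai$ in the direction $\alpha$, $f(s)\to0$ as $s\to\infty$.
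Moreover,
\[
\big(s^{1-2\nu}(|f|^2)'\big)'
=2s^{1-2\nu}\big(|f'|^2+\Rea(e^{2i\alpha}z)|f|^2\big)\geq0 .
\]
If $(|f|^2)'$ were positive at one point it would remain positive, contradicting
$f\to0$. So $|f|$ is nonincreasing, and \eqref{circle} gives
\[
|w_0(\zeta)|\geq|f(r_0)|\geq c\Lambda .
\]
In particular $w_0(0)\neq0$. Choose $\delta_0\in(0,1)$ so that $w_0\neq0$ on
$\{|\zeta|\leq\delta_0\}$. Then $|w_0|\asymp\Lambda$ on all of $D_0$. The
function $F=w/w_0$ satisfies \eqref{near} by \eqref{upper}, and \eqref{far} by
\eqref{m}.
\end{proof}

\section{Construction of the exact solution}\label{construction}

With $r$ and $\zeta$ as in \eqref{scaling}, define $K(x,p,\eta)=F(r,\zeta)$ for
$x>0$, and $K(0,p,\eta)=1$. Here $\eta\in\RR^{n-1}$, and $p$ ranges over
\[
\Omega=\big\{p\in\CC:\ \Rea p\geq1-\epsilon\jb{\Img p}^{1/3}\big\}.
\]
Put $L=1+x+|p|+|\eta|$.

\begin{lemma}\label{Kbound}
For $\epsilon>0$ small enough, $K$ is well defined, continuous in $x\geq0$ and
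holomorphic in $p$ near $\Omega$, and it solves \eqref{Keq}. There are $N,C_0>0$
such that, for $p\in\Omega$,
\begin{equation}\label{key}
|K|\leq CL^N\exp\big(C_0\sqrt x\,(\Rea p)_-\big)\qquad
\text{if }x\leq1\text{ or }\Rea p\geq0 .
\end{equation}
If $0<x\leq1$ and $\theta$ tends to infinity along a fixed ray in
$\{|\theta'|<|\theta_n|\}$, then eventually
\begin{equation}\label{lower}
|K(x,2+i\theta_n,\theta')|\geq c|\theta|^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: the argument of the Airy function stays in $D_0$.} For small
$\epsilon$, every $p\in\Omega$ satisfies $|p|\geq\frac12$ and
$-\Rea p\leq\epsilon|p|^{1/3}$. Hence
\begin{equation}\label{argp}
|\arg p|\leq\pi/2+2\epsilon|p|^{-2/3}\leq5\pi/8 .
\end{equation}
For $s\geq0$ let
\[
z(s)=\zeta+p^{2/3}s=(1+s)p^{2/3}+|\eta|^2p^{-4/3}.
\]
If $\Rea p\geq0$, then $z(s)$ is zero or has argument between $\frac23\arg p$ and
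$-\frac43\arg p$. So it lies in the closed sector $S=\{|\arg z|\leq2\pi/3\}$,
which is contained in $D_0$.

If $\Rea p<0$ and $s\leq1$, let $z_*\in S$ be the value of $z(s)$ when $p$ is
replaced by the nearer of $\pm i|p|$. By \eqref{argp}, and since
$|\eta|^2|p|^{-4/3}\leq|z_*|+2|p|^{2/3}$,
\[
|z(s)-z_*|\leq C\epsilon|p|^{-2/3}\big(|p|^{2/3}+|\eta|^2|p|^{-4/3}\big)
\leq C\epsilon\jb{z_*}.
\]
Fix $\epsilon$ so small that the right side is less than
$\frac12\max(|z_*|,\delta_0/2)$ for every $z_*$. Then $z(s)\in D_0$. In both
cases $\zeta=z(0)\in D_0$, and $\Rea r>0$ for $x>0$. This proves the first
assertion.

\textbf{Step 2: the size of the Airy quotient.} By \eqref{near}, it suffices to
prove \eqref{key} when $\rho\geq R$. Put
\[
\kappa(s)=p^{2/3}z(s)^{1/2},\qquad\text{so that}\qquad
\kappa(s)^2=(1+s)p^2+|\eta|^2 .
\]
We have $1\leq\rho\leq CL^3$. The integral of $\jb z^{-1}$ over a segment of
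length $|r|$ is at most $2\log(1+|r|)$. So \eqref{far} and \eqref{Phi} give
\begin{equation}\label{logK}
\log|K|=-\int_0^x\Rea\kappa(s)\,ds+O(\log L).
\end{equation}
If $\Rea p\geq0$, then $\arg\kappa$ lies between $0$ and $\arg p$. Thus
$\Rea\kappa\geq0$, and \eqref{key} follows.

Now let $x\leq1$. By \eqref{argp}, $|\arg\kappa|\leq11\pi/12$. Hence, at any
$s\leq1$ where $\Rea\kappa<0$ or $\Rea(\kappa^2)<0$, we have
$|\Img\kappa|\geq c|\kappa|$, and so
\begin{equation}\label{kappa}
|\Rea\kappa|=\frac{|\Img(\kappa^2)|}{2|\Img\kappa|}
\leq\frac{C|\Rea p|\,|p|}{|\kappa|}
=\frac{C|\Rea p|}{|s-s_0|^{1/2}},\qquad s_0=-1-\frac{|\eta|^2}{p^2}.
\end{equation}
For every $s_0\in\CC$ we have $\int_0^x|s-s_0|^{-1/2}ds\leq3\sqrt x$. With
\eqref{logK}, this proves \eqref{key}.

In the situation of \eqref{lower}, for large $\theta$ we have
$\Rea(\kappa^2)\leq-c|\theta|^2$ on $[0,x]$, and $\rho\geq x|\kappa(0)|\geq R$.
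By \eqref{kappa} the integral in \eqref{logK} is then bounded, which proves
\eqref{lower}.
\end{proof}

For $x\geq0$ we now define a distribution in $y$ by
\begin{equation}\label{defV}
V(x,\cdot)=e^{2t}\,\mathcal F^{-1}_{\theta\to y}
\big[K(x,2+i\theta_n,\theta')\big].
\end{equation}

\begin{lemma}\label{existence}
$U=x^{s_-}V$ solves \eqref{problem}.
\end{lemma}

\begin{proof}
By \eqref{key}, $V$ is continuous in $x\geq0$ with values in
$\mathcal H^{-M}=e^{2t}H^{-M}(\RR^n)$, for large $M$. It solves \eqref{BQ}, and
$V(0,\cdot)=\delta$. Since $K$ is holomorphic and polynomially bounded in
$\Rea p\geq1$, we may move the line $\Rea p=2$ to $\Rea p\to+\infty$. This shows
that $V=0$ for $t<0$.

It remains to check the form of $U$ at $x=0$. Let $j_0=\lfloor\nu\rfloor$. Put
$\varphi_0=\delta$ and $\varphi_j=0$ for $j<0$, and define
\[
j(j-2\nu)\varphi_j=(\partial_t^2-\Delta_{y'})\varphi_{j-2}+\partial_t^2\varphi_{j-3},
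\qquad1\leq j\leq j_0 .
\]
Then $g=\sum_{j=1}^{j_0}x^{j-1}\varphi_j$ is supported in $\{y=0\}$, and
$E=V-\delta-xg$ satisfies
\[
E|_{x=0}=0,\qquad x^2BE=x^2QE+O(x^{j_0+1})
\]
in some $\mathcal H^{-M}$. Fix $\gamma$ with $\nu<\gamma<\min(2\nu,j_0+1)$. Apply
\eqref{gain} finitely many times, increasing $M$ by $2$ each time. This gives
$E,\,x\partial_xE=O(x^\gamma)$ in some $\mathcal H^{-M}$. So for large $k$ we can
write $h=x^{s_-}E=e^{2t}(1-\Delta_y)^kh_0$, where $h_0$, $x\partial_xh_0$ and
$\partial_yh_0$ are $O(x^{n/2+\gamma-\nu})$ in $L^2(\RR^n)$ for bounded $x$. Thus
$h_0\in H^1_{0,\loc}$ and $h\in H^{1,-2k}_{0,b,\loc}$.
\end{proof}

\section{Computation of singularities near the boundary}\label{singularities}

Fix $a\in(0,1]$ and put $t_a=2C_0\sqrt a$. Constants in this section may depend
on $a$. Let $v(x,t,\eta)$ be the Fourier transform of $V$ in $y'$.

\begin{lemma}[Regularity in $t$]\label{time}
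For $0\leq x\leq a$ and $t>t_a$, each $\partial_t^kv$ is continuous in $(x,t)$
and vanishes at $x=0$. Moreover,
\begin{equation}\label{vbound}
|\partial_t^kv|\leq C_k\,e^t\jb\eta^{N}\qquad\text{for all }k\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in\CI_c((t_a,\infty))$ and $\Psi(p)=\int e^{pt}\psi(t)\,dt$. By
\eqref{defV},
\[
\int v\,\psi\,dt=\frac1{2\pi i}\int_{\Rea p=2}K(x,p,\eta)\Psi(p)\,dp .
\]
For $\Rea p\leq2$ and every $j$, we have
$|\Psi(p)|\leq C_j\jb p^{-j}\exp(-t_a(\Rea p)_-)$. By \eqref{key}, the integrand
decreases rapidly in $\Omega\cap\{\Rea p\leq2\}$. So we may move the contour to
$\partial\Omega$. There $p=1-\epsilon\jb\tau^{1/3}+i\tau$ with $\tau\in\RR$, and
for $t>t_a$ the bound \eqref{key} gives
\[
|e^{pt}K|\leq Ce^t\jb\eta^N\jb\tau^N
\exp\big(-\epsilon C_0\sqrt a\,\jb\tau^{1/3}\big).
\]
Hence
\begin{equation}\label{shifted}
v(x,t,\eta)=\frac1{2\pi i}\int_{\partial\Omega}e^{pt}K(x,p,\eta)\,dp,
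\end{equation}
and we may differentiate in $t$ under the integral any number of times. This
gives the continuity and \eqref{vbound}. At $x=0$ we have $K=1$, and the integral
vanishes because $e^{pt}/t$ tends to $0$ at both ends of $\partial\Omega$.
\end{proof}

The exponent $N$ in \eqref{vbound} does not depend on $k$. Since the equation is
elliptic in $(x,y')$, this yields regularity in $y'$ as well.

\begin{lemma}[Regularity in $y$]\label{space}
Let $0<a'<a$. On $\{0\leq x<a',\ t>t_a\}$, $V$ is a regular solution which
vanishes at $x=0$, and $|\partial_y^\beta V|\leq C_\beta e^t$ for all $\beta$.
\end{lemma}

\begin{proof}
Fix $t>t_a$ and $|\eta|\geq1$, and let $f(x)$ be the real or imaginary part of
$\partial_t^kv$. By \eqref{Keq} and \eqref{shifted},
\[
(|\eta|^2-B)\partial_t^kv=-(1+x)\partial_t^{k+2}v
\]
as distributions on $(0,a)$. So $f$ is $\mathcal C^2$ there. By \eqref{vbound},
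$|f|$ and $|(|\eta|^2-B)f|$ are at most $M=C_k'e^t\jb\eta^N$.

Choose a smooth $\chi\geq0$ with $\chi=0$ on $[0,a']$ and $\chi(a)=1$. Put
$A=1+\sup_{(0,a]}|B\chi|$. The functions
\[
u_\pm=M\big(\chi+A|\eta|^{-2}\big)\pm f
\]
are nonnegative at $x=0$ and at $x=a$, and satisfy $(|\eta|^2-B)u_\pm\geq0$. So
they cannot have a negative minimum. Hence $|f|\leq AM|\eta|^{-2}$ on $[0,a']$.

Thus \eqref{vbound} holds for all $k$, with $N-2$ in place of $N$, on any shorter
interval. Repeating the argument on a decreasing sequence of intervals containing
$[0,a']$, we obtain $|\partial_t^kv|\leq C_{k,j}e^t\jb\eta^{-j}$ on $[0,a']$ for
all $k$ and $j$. Fourier inversion in $\eta$ finishes the proof.
\end{proof}

\section{Proofs of the main results on wavefront set and conormality}\label{proofs}

By Lemmas \ref{uniqueness} and \ref{existence}, the solution of \eqref{problem}
is $U=x^{s_-}V$.

\subsection{Statements at the boundary}

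\begin{proof}[Proof of Theorem \ref{boundary} and Corollary \ref{conormal}]
Put $C_1=2C_0$. As $a$ and $a'$ vary, the sets in Lemma \ref{space} cover
$\{0\leq x<1,\ t>C_1\sqrt x\}$. By Lemma \ref{fuchs}, $V\in x^{2\nu}\CI$ there,
that is, $U\in x^{s_+}\CI$. By Lemma \ref{uniqueness}, $U=0$ on
$\{t<|(x,y')|\}$. These two open sets cover $\partial X\setminus\{0\}$. The
corollary follows because $s_+>n/2$.
\end{proof}

\subsection{Statements in the interior}
We use three standard facts from \cite{Ho}.
\begin{enumerate}
\item[(H1)] If $Pu=0$, where $P$ is a differential operator with smooth
coefficients and real principal symbol, then $\WF(u)$ lies in the characteristic
set and is invariant under the Hamilton flow (Theorem 26.1.1).
\item[(H2)] If $f\in\mathcal E'(\RR^n)$ and $\hat f$ is not rapidly decreasing in
any conic neighborhood of $\theta$, then $(y,\theta)\in\WF(f)$ for some $y$
(Proposition 8.1.3).
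\item[(H3)] If $\WF(u)$ does not meet the conormal bundle of $\{x=x_0\}$, and
$(y,\theta)\in\WF(u|_{x=x_0})$, then $(x_0,y,\xi,\theta)\in\WF(u)$ for some $\xi$
(Theorem 8.2.4).
\end{enumerate}
Only (H1) is needed for the inclusion $\WF(U)\subset\Sigma$.

\begin{proof}[Proof of Theorem \ref{main}]
By (H1), $\WF(U)$ is a union of maximal null bicharacteristics over $x>0$. None
of them enters $\{t<0\}$, where $U=0$. By Theorem \ref{boundary}, none of them
tends to a boundary point other than the origin. Lemma \ref{geometry} therefore
gives $\WF(U)\subset\Sigma$.

For the reverse inclusion, let $f=e^{-2t}V(\frac12,\cdot)$. It is supported in
$\{|y'|\leq t\}$. By Lemma \ref{space} with $a=1$, all its derivatives are
$O(e^{-t})$ for $t>2C_0$. So $f$ is the sum of a compactly supported distribution
and a Schwartz function. Let $|\theta'|<|\theta_n|$. By \eqref{lower} and (H2),
$(y,\theta)\in\WF(f)$ for some $y$. By (H3), $\WF(U)$ contains a point
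$(\frac12,y,\xi,\theta)$. This point lies on $\Sigma_\theta$ by the inclusion
just proved, so $\Sigma_\theta\subset\WF(U)$ by (H1). Since $\WF(U)$ is closed
and \eqref{rays} is continuous in $\theta$, the same holds when
$|\theta'|=|\theta_n|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shadow}]
Use Theorem \ref{main} at interior points and Theorem \ref{boundary} at boundary
points. By \eqref{rays}, every point of $\pi(\Sigma)$ satisfies
$t\leq\int_0^x(1+s)s^{-1/2}ds=2x^{1/2}+\frac23x^{3/2}$.
\end{proof}

\end{document}
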